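\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{{\mathrm{U}_{\alpha}}}
\newcommand{\UUt}{{\widetilde{\mathrm{U}}_{\alpha}}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\sSets}{\mathbf{sSets}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\iso}{\cong}
\newcommand{\name}[1]{\ulcorner {#1} \urcorner}

\begin{document}

\title{Univalence via telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Voevodsky's universal Kan fibration is univalent. It rests on the fact that iterating $gf$ and iterating $fg$ lead to the same colimit.
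\end{abstract}

\maketitle

This note gives a simpler proof of the main theorem of Kapulkin, Lumsdaine and Voevodsky \cite{klv}: the universal $\alpha$-small Kan fibration $\pi \colon \UUt \to \UU$ is univalent. The problem is to turn an equivalence into a path in $\UU$. For an endomorphism $e$ of a fibration, let $T(e)$ be the colimit obtained by iterating $e$. This is again a fibration, and its fibers are no larger, so $T$ turns a homotopy of endomorphisms into a path in $\UU$. If $f \colon E \to F$ has a homotopy inverse $g$, we get
\[ E \iso T(1_E) \sim T(gf) \iso T(fg) \sim T(1_F) \iso F. \]
The proof consists of this line, applied to the universal equivalence.

We take for granted the Kan--Quillen model structure on simplicial sets \cite[Chapter~3]{hovey}; ``fibration'' means Kan fibration. We also use two textbook facts.
\begin{itemize}
\item[(W)] \emph{Whitehead's theorem} \cite[1.2.6, 1.2.8]{hovey}, in $\sSets/B$. If $f \colon E \to F$ is a weak equivalence between fibrations over $B$, then there are a map $g \colon F \to E$, a homotopy $E \times \Delta[1] \to E$ from $1_E$ to $gf$, and a homotopy $F \times \Delta[1] \to F$ from $1_F$ to $fg$, all over $B$.
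\item[(P)] \emph{Right properness} \cite[13.1.13]{hirschhorn}. The pullback of a weak equivalence along a fibration is a weak equivalence.
\end{itemize}

Sections~\ref{sec:fib} and~\ref{sec:weq} recall the objects in the statement of the theorem and prove their universal properties; this material is not new. Section~\ref{sec:univalence} contains the new argument. In Section~\ref{sec:kan} we use $T$ again to show that $\UU$ is a Kan complex, and in Section~\ref{sec:unique} we deduce the lifting and uniqueness statements of \cite{klv}. The main theorem does not depend on these last two sections.

The proof in \cite{klv,kl} extends a weak equivalence along an arbitrary cofibration $i$, by means of the right adjoint $i_*$ to pullback. The hard step is to show that the object so built is a fibration. For this one factors the equivalence, treats the two factors separately, and extends a deformation retraction. The same construction is used in \cite{shulman,sattler}, and is the glueing operation of \cite{cchm}; in \cite[\S3.2]{gss} and \cite{accrs} the hard step is carried out with mapping path spaces. Orton and Pitts \cite{orton-pitts} pass through the total space of homotopy fibers, and so reduce to building a path from a contractible type to the point. Moerdijk \cite{moerdijk} uses minimal fibrations and the classification of bundles.

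Our proof of univalence needs no right adjoint to pullback, no path spaces and no minimal fibrations. The hard step disappears because $T(e)$ is a fibration for \emph{every} $e$, for the sole reason that horns are finite. We work classically, and make no claim about the constructive or more general settings treated in several of the papers just cited.

Two ideas are borrowed. The comparison of the mapping telescopes of $gf$ and $fg$ is an old device in the study of dominated spaces: see the proof of \cite[Proposition~A.11]{hatcher}, and \cite{mather} for its analogue for mapping tori. That univalence follows once each equivalence is realised by a path is known in type theory; the observation is usually attributed to Licata, and is recorded in \cite[\S3]{orton-pitts}. To our knowledge, the use of strict telescopes to produce paths and horn fillers in the universe is new.

\section{Classification of fibrations} \label{sec:fib}

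Given $E \to B$ and $b \in B_n$, the \emph{fiber} $E_b$ is the set of $n$-simplices of $E$ over $b$. For $A \subseteq B$, we write $E|_A$ for the pullback of $E$ to $A$, and likewise for maps over $B$. Fix a cardinal $\alpha$. (In \cite{klv} it is assumed regular, which we will not need.)

\begin{definition}[{\cite[\S1]{klv}}]
A map is \emph{small} if all its fibers have cardinality $<\alpha$. It is \emph{well-ordered} if each fiber is equipped with a well-ordering; these orderings need not be related to one another.

An $n$-simplex of $\UU$ is an isomorphism class $[Y]$ of small well-ordered fibrations $Y \to \Delta[n]$, where isomorphisms must preserve the orderings. An $n$-simplex of $\UUt$ is an isomorphism class $[Y,y]$ of such fibrations equipped with a section. Simplicial operators act by pullback, and $\pi \colon \UUt \to \UU$ forgets the section.
\end{definition}

Isomorphisms of well-ordered sets are unique. So the fiber of $\pi$ over $[Y]$ is canonically the fiber of $Y$ over $1_{[n]}$, and inherits its well-ordering. Hence for any small well-ordered fibration $E \to B$, the map $\name{E} \colon B \to \UU$, $b \mapsto [b^*E]$, comes with an order-preserving isomorphism $E \iso \name{E}^*\UUt$, sending $x \in E_b$ to $[b^*E,x]$.

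In particular, $\pi$ pulls back along each simplex $[Y]$ to $Y$. It follows that $\name{u^*\UUt} = u$ for every $u \colon B \to \UU$. It also follows that $\pi$ is a small fibration, since each horn-filling problem lies over a single simplex of the base.

\begin{lemma} \label{lemma:names}
Let $E \to B$ be a small fibration, and $A \subseteq B$. Any map $u \colon A \to \UU$ and isomorphism $E|_A \iso u^*\UUt$ over $A$ extend to a map $v \colon B \to \UU$ and an isomorphism $E \iso v^*\UUt$ over $B$.
\end{lemma}

\begin{proof}
Order the fibers over $A$ by means of the given isomorphism, well-order the other fibers arbitrarily, and take $v := \name{E}$. Then $v|_A = \name{u^*\UUt} = u$. The two isomorphisms agree over $A$, since both preserve the orderings.
\end{proof}

This property, isolated in \cite[\S2]{shulman}, is all we will use about the small fibration $\pi$.

\section{Classification of weak equivalences} \label{sec:weq}

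\begin{lemma} \label{lemma:weqs}
Let $f \colon E \to F$ be a map between fibrations over $B$.
\begin{enumerate}[1.]
\item If $f$ is a weak equivalence, so is $u^*f$ for every $u \colon X \to B$.
\item If $b^*f$ is a weak equivalence for every $b \colon \Delta[n] \to B$, so is $f$.
\item If $A \subseteq B$ is a trivial cofibration and $f|_A$ is a weak equivalence, so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f = pj$, with $j$ a trivial cofibration and $p$ a fibration. By (W), $j$ is a homotopy equivalence over $B$, so every $u^*j$ is a homotopy equivalence. Thus $u^*f$ is a weak equivalence just if $u^*p$ is a trivial fibration. Part~1 follows because trivial fibrations are stable under pullback. Part~2 follows because any square from $\partial\Delta[n] \to \Delta[n]$ to $p$ factors through some $b^*p$.

For part~3, the inclusions $E|_A \to E$ and $F|_A \to F$ are weak equivalences by (P); apply 2-out-of-3.
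\end{proof}

\begin{definition}[{\cite[\S4]{klv}}]
An $n$-simplex of $\Eq(\UUt)$ is a triple $(u_1,u_2,w)$, where $u_1,u_2$ are $n$-simplices of $\UU$ and $w \colon u_1^*\UUt \to u_2^*\UUt$ is a weak equivalence over $\Delta[n]$. The maps $s,t \colon \Eq(\UUt) \to \UU$ send this triple to $u_1$ and $u_2$, and $\delta \colon \UU \to \Eq(\UUt)$ sends $u$ to $(u,u,1)$.
\end{definition}

A map over $B$ is the same as a compatible family of maps over the simplices of $B$. So by parts 1 and~2 of Lemma~\ref{lemma:weqs}, $\Eq(\UUt)$ is a simplicial set, and a map $B \to \Eq(\UUt)$ amounts to maps $u_1,u_2 \colon B \to \UU$ and a weak equivalence $w \colon u_1^*\UUt \to u_2^*\UUt$ over $B$. Say that it \emph{classifies} $f$ if $f \iso w$ as arrows of $\sSets/B$.

\begin{corollary} \label{cor:classify}
Let $f \colon E \to F$ be a weak equivalence between small fibrations over $B$, and $A \subseteq B$. Any map $A \to \Eq(\UUt)$ classifying $f|_A$ extends to a map $B \to \Eq(\UUt)$ classifying $f$. In particular, taking $A$ empty, $f$ has a classifying map.
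\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:names} to $E$ and to $F$, and transport $f$ along the resulting isomorphisms.
\end{proof}

\section{Univalence} \label{sec:univalence}

\begin{definition}
The \emph{telescope} of an endomorphism $e \colon E \to E$ over $B$ is the ordinary colimit
\[ T(e) := \colim \bigl( E \xrightarrow{\;e\;} E \xrightarrow{\;e\;} E \xrightarrow{\;e\;} \cdots \bigr) \]
in $\sSets/B$. Write $\iota_e \colon E \to T(e)$ for the map from the first term.
\end{definition}

This colimit is computed fiber by fiber, so $T(e)$ and $\iota_e$ commute with pullback along any map into $B$. If $e = 1_E$, then $\iota_e$ is an isomorphism.

\begin{lemma} \label{lemma:telescope} \
\begin{enumerate}[1.]
\item If $E \to B$ is a small fibration, so is $T(e) \to B$, for any $e \colon E \to E$ over $B$.
\item For any $f \colon E \to F$ and $g \colon F \to E$ over $B$, there is an isomorphism $T(gf) \iso T(fg)$ over $B$ carrying $\iota_{gf}$ to $\iota_{fg} f$.
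\end{enumerate}
\end{lemma}

\begin{proof} \
\begin{enumerate}[1.]
\item A horn is a finite simplicial set, so any horn in $T(e)$ lifts to one of the copies of $E$, where it can be filled over the given simplex of $B$. The fiber $T(e)_b$ is the union of an increasing sequence of images of $E_b$. Its cardinality is therefore at most that of $E_b$, whether $E_b$ is finite or infinite.
\item The copies of $E$ and the copies of $F$ are each cofinal in the sequence
\[ E \xrightarrow{\;f\;} F \xrightarrow{\;g\;} E \xrightarrow{\;f\;} F \xrightarrow{\;g\;} \cdots. \]
So both telescopes are its colimit, and both $\iota_{gf}$ and $\iota_{fg}f$ are the map from its first term. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem} \label{thm:univalence}
The map $\delta \colon \UU \to \Eq(\UUt)$ is a weak equivalence; that is, $\pi$ is univalent.
\end{theorem}

\begin{proof}
Put $B := \Eq(\UUt)$. Since $s\delta = 1$, it suffices to join $\delta s$ to $1_B$ by a zigzag of homotopies, for then the realisations of $s$ and $\delta$ are homotopy inverse. The map $1_B$ classifies a weak equivalence $f \colon E \to F$ over $B$, where $E = s^*\UUt$ and $F = t^*\UUt$. The map $\delta s$ classifies $1_E$.

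By (W), choose $g \colon F \to E$, a homotopy $H$ from $1_E$ to $gf$, and a homotopy $K$ from $1_F$ to $fg$, all over $B$. Regard $H$ and $K$ as endomorphisms of $E \times \Delta[1]$ and $F \times \Delta[1]$ over $B \times \Delta[1]$. By part~1 of Lemma~\ref{lemma:telescope}, we have two maps between small fibrations over $B \times \Delta[1]$:
\[ \iota_H \colon E \times \Delta[1] \to T(H), \qquad \iota_K (f \times 1) \colon E \times \Delta[1] \to T(K). \]
Up to isomorphism, their restrictions to the two ends are as follows.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & B \times \{0\} & B \times \{1\} \\ \hline
\iota_H & 1_E & \iota_{gf} \\
\iota_K (f \times 1) & f & \iota_{fg} f
\end{array} \]
Both maps are weak equivalences over $B \times \{0\}$, so both are weak equivalences, by part~3 of Lemma~\ref{lemma:weqs}. Their restrictions to $B \times \{1\}$ are thus weak equivalences too. These are isomorphic by part~2 of Lemma~\ref{lemma:telescope}, so a single map $m \colon B \to \Eq(\UUt)$ classifies both.

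Now apply Corollary~\ref{cor:classify} to the inclusion $B \times \partial\Delta[1] \subseteq B \times \Delta[1]$. The first row gives a homotopy from $\delta s$ to $m$, and the second a homotopy from $1_B$ to $m$.
\end{proof}

\section{Fibrancy of the universe} \label{sec:kan}

From here on, assume that $\alpha$ is infinite. Telescopes also give the other principal result of \cite{klv}.

\begin{theorem} \label{thm:kan}
Every horn in $\UU$ has a filler.
\end{theorem}

The proof in \cite{klv} relies on minimal fibrations; for other proofs that avoid them, see \cite{sattler} and \cite[Tag~00ZR]{kerodon}. We will present a fibration over a horn as the image of an idempotent on a product, and extend that idempotent as a mere endomorphism. First we need a fibrant replacement of controlled size. Write $\Lambda := \Lambda^k[n]$, and call a simplicial set \emph{small} if its map to the point is small.

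\begin{lemma} \label{lemma:replacement}
If $E \to \Lambda$ is a small fibration, there is a trivial cofibration $j \colon E \to G$ with $G$ a small Kan complex.
\end{lemma}

\begin{proof}
Since $\Lambda$ is finite in each degree, $E$ is small. Let $F \subseteq E$ be the restriction of $E$ to a vertex. Since $\Lambda$ is contractible, $F \to E$ is a trivial cofibration by (P). As $F$ is a Kan complex, there is a retraction $r \colon E \to F$, necessarily a weak equivalence.

Let $C$ be the partial map classifier of $E$: a map $X \to C$ is a simplicial subset $S \subseteq X$ together with a map $S \to E$. Partial maps extend along any inclusion, by keeping the same $S$, so $C \to 1$ is a trivial fibration. Also $C$ is small, since each standard simplex has finitely many simplicial subsets, all finite. The identity of $E$ gives a monomorphism $\eta \colon E \to C$. Take $G := F \times C$ and $j := (r,\eta)$.
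\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kan}]
By Lemma~\ref{lemma:names}, it is enough to show that every small fibration $q \colon E \to \Lambda$ is isomorphic to the restriction of a small fibration over $\Delta[n]$.

Take $j \colon E \to G$ as in Lemma~\ref{lemma:replacement}. The projection $G \times \Lambda \to G$ is a weak equivalence, so $f := (j,q) \colon E \to G \times \Lambda$ is a trivial cofibration. Since $q$ is a fibration, $f$ has a retraction $g$ over $\Lambda$. Since $G$ is a Kan complex and $G \times \Lambda \to G \times \Delta[n]$ is a trivial cofibration, $fg$ extends to an endomorphism $e$ of $G \times \Delta[n]$ over $\Delta[n]$. By Lemma~\ref{lemma:telescope}, $T(e) \to \Delta[n]$ is a small fibration, and
\[ T(e)|_\Lambda \iso T(fg) \iso T(gf) = T(1_E) \iso E. \qedhere \]
\end{proof}

\section{Uniqueness of classifying maps} \label{sec:unique}

In \cite{klv}, univalence is obtained by showing that $t$ is a trivial fibration, a form of what is now called the equivalence extension property. We close by recovering this statement and its consequence for classifying maps. The deductions are formal, and follow \cite[\S\S3--5]{klv}.

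\begin{proposition} \label{prop:eep}
The maps $s,t \colon \Eq(\UUt) \to \UU$ are trivial fibrations.
\end{proposition}

\begin{proof}
A lifting problem for $(s,t) \colon \Eq(\UUt) \to \UU \times \UU$ against a trivial cofibration $A \subseteq B$ asks us to extend a weak equivalence $E|_A \to F|_A$, where $E$ and $F$ are given fibrations over $B$. By (P), $E|_A \to E$ is a trivial cofibration, so an extension $E \to F$ over $B$ exists. It is a weak equivalence by part~3 of Lemma~\ref{lemma:weqs}.

Thus $(s,t)$ is a fibration, and by Theorem~\ref{thm:kan} so are $s$ and $t$. They are weak equivalences by Theorem~\ref{thm:univalence}, since $s\delta = t\delta = 1$.
\end{proof}

For a small fibration $p \colon E \to B$, let $\mathrm{P}_p$ be the simplicial set whose $n$-simplices are maps $u \colon \Delta[n] \times B \to \UU$ equipped with a weak equivalence $\Delta[n] \times E \to u^*\UUt$ over $\Delta[n] \times B$.

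\begin{corollary}
$\mathrm{P}_p$ is a contractible Kan complex.
\end{corollary}

\begin{proof}
Choose $v \colon B \to \UU$ and an isomorphism $E \iso v^*\UUt$. This identifies $\mathrm{P}_p$ with the pullback of $s^B \colon \Eq(\UUt)^B \to (\UU)^B$ along the vertex $v$. The map $s^B$ is a trivial fibration by Proposition~\ref{prop:eep}, since $(-) \times B$ preserves monomorphisms.
\end{proof}

\end{document}
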